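\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title{The averaging of compatible Hamiltonian structures in the
deformations of general Whitham systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the deformed Whitham system of an arbitrary evolutionary
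system with a regular family of one-phase solutions. Every local or
weakly nonlocal Hamiltonian structure of the initial system is shown
to pass to the deformed system in all orders. This passage is linear,
so compatible brackets remain compatible. Integrability is not
assumed. The result extends a theorem of Maltsev on the two local
brackets of the KdV equation, in which the compatibility was left
open. We also express the central invariants of an averaged pencil
through the Floquet spectrum of the initial one, and prove that they
are conserved for a class of pencils which includes the
Camassa--Holm pencil.
\end{abstract}

\section{Introduction.}

This paper concerns the Hamiltonian properties of the higher
corrections in the Whitham method. The method \cite{Wh} describes a
periodic wave whose parameters $U$ vary on the slow scales $X=\e x$,
$T=\e t$. In the leading order it gives a system of Hydrodynamic Type
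\begin{equation}\label{whitham}
U^\nu_T=V^\nu_\mu(U)\,U^\mu_X .
\end{equation}

G.B. Whitham showed that (\ref{whitham}) inherits a Lagrangian from
the initial system. The Hamiltonian counterpart is due to
B.A. Dubrovin and S.P. Novikov \cite{DN}, who averaged a local Poisson
bracket with the aid of a sufficient number of commuting integrals.
A.Ya. Maltsev justified their procedure \cite{M99,M12} and extended it
to weakly nonlocal brackets \cite{M02}, for which the result is a
bracket of Ferapontov type \cite{F91}. All these works deal with the
leading order in $\e$.

Dispersive corrections to (\ref{whitham}) go back to M.J. Ablowitz and
D.J. Benney \cite{AB}; see \cite{ACR} for a later treatment of KdV.
In \cite{M06,M06L} they were arranged into a series graded by the
number of $X$-derivatives, called the deformed Whitham system, and its
Lagrangian formalism was constructed. The natural local brackets for
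such a system are those of Dubrovin--Zhang type \cite{DZ}:
\begin{multline}\label{DZform}
\{U^\nu(X),U^\mu(Y)\}=g^{\nu\mu}(U)\,\delta'(X-Y)
+b^{\nu\mu}_\lambda(U)\,U^\lambda_X\,\delta(X-Y)\\
+\sum_{l\ge1}\e^l\sum_{s=0}^{l+1}
B^{\nu\mu}_{l,s}(U,U_X,\dots)\,\delta^{(s)}(X-Y),
\end{multline}
where $B_{l,s}$ is a differential polynomial of degree $l+1-s$.

The work closest to ours is \cite{M09}. It proves that, for the
one-phase solutions of KdV, the Dirac restrictions of the
Gardner--Zakharov--Faddeev bracket and of the Magri bracket to the
formal manifold $\cK$ of modulated solutions have the form
(\ref{DZform}). The scheme is proposed there as a general one, but the
theorem is proved for KdV. The weakly nonlocal brackets are named as a
further problem. The compatibility of the two restricted brackets is
left open (\cite[Remark 4.1]{M09}), because the Dirac formula is not
linear in the bracket.

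Our goal is to settle these three questions for a general evolutionary
system. We show that the dynamics determines a local projection $\pi$
onto the tangent spaces of $\cK$, and that the Dirac restriction of
\emph{every} invariant Poisson operator $P$, local or weakly nonlocal,
exists and equals $\pi P\pi^*$. Since $\pi$ does not depend on $P$,
the averaging is linear and conserves compatibility
(Theorem \ref{main}). The only assumption on the waves is a regularity
condition on the linearized operator. For the generalized KdV equation
it holds wherever the usual Whitham equations can be written in the
form (\ref{whitham}).

A semisimple compatible pair (\ref{DZform}) is determined, up to a
change of variables, by its leading term and its central invariants
\cite{DLZ1,DLZ2}. We express the latter through the Floquet spectrum
of the initial pencil. For pencils of Hill type we prove that the
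averaging does not change them (Theorem \ref{central}).

Several ideas used below have known prototypes. The fixed points of a
compact group of Poisson maps inherit a bracket through an invariant
complement to the tangent space \cite{DF,Xu}; see \cite{CF} for the
general notion of a Poisson--Dirac submanifold. The inheritance of
Hamiltonian structures by formal slow manifolds is reviewed in
\cite{BK}. Our recursion for $\pi$ is analogous to that for the
projectors of adiabatic perturbation theory \cite{Ne}. The relation of
(\ref{whitham}) to the generalized kernel and to the Floquet spectrum
of the linearized flow is studied in \cite{BNR}.

In Section 2 we construct the deformed Whitham system, and in Section 3
the projection $\pi$. Section 4 contains the averaging of the brackets
and Section 5 the computation of the central invariants. Section 6
comments on symplectic forms and on several phases. All the series in
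$\e$ are formal, as in \cite{M09}.

\section{The regular families and the deformation scheme.}

Consider a system
\begin{equation}\label{sys}
\varphi_t=F(\varphi,\varphi_x,\varphi_{xx},\dots),
\end{equation}
where $\varphi$ takes values in a connected open subset of $\R^n$. A
local function is a smooth function of $\varphi$ and of finitely many
derivatives $\varphi_{(j)}=D^j\varphi$, $D=d/dx$. We write
$h'=\sum_j(\pd h/\pd\varphi_{(j)})D^j$ for its linearization.

Let $\Phi(kx+\omega t+\theta_0;U)$ be a smooth family of solutions of
(\ref{sys}), with $\Phi(\theta;U)$ nonconstant and $2\pi$-periodic in
$\theta$. The parameters $U=(k,a)$, $a=(a_1,\dots,a_N)$, range over an
open set on which $k\ne0$, and $\omega=\omega(U)$. Denote by $\cE$ the
space of smooth $2\pi$-periodic $\R^n$-valued functions and by
$\av{\,\cdot\,}$ the mean value in $\theta$. A \emph{fibre operator}
is a continuous linear map between spaces $\cE$ or $\R^s$ which has a
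continuous adjoint, both depending smoothly on $U$. Put
$$
L=F'|_{\varphi=\Phi,\;D=k\pd_\theta}-\omega\pd_\theta,\qquad
\iota_0(\sigma,b)=\sigma\Phi_\theta+b\cdot\Phi_a,\qquad
\Lambda_0(\sigma,b)=(b\cdot\omega_a,\,0),
$$
where $(\sigma,b)\in\R\times\R^N$. The differentiation of
$\omega\Phi_\theta=F(\Phi,k\Phi_\theta,\dots)$ in $\theta$ and $a$
gives
\begin{equation}\label{nil}
L\iota_0=\iota_0\Lambda_0,\qquad \Lambda_0^2=0 .
\end{equation}
So the image $V$ of $\iota_0$ lies in $\ker L^2$.

\begin{definition}\label{regdef}
The family is \emph{regular} if there are fibre operators
$\pi_0:\cE\to\R^{1+N}$ and $K:\cE\to\cE$ such that
\begin{equation}\label{reg}
\begin{gathered}
\pi_0\iota_0=1,\qquad \pi_0L=\Lambda_0\pi_0,\qquad
LK=KL=1-\iota_0\pi_0,\\
K\iota_0=0,\qquad \pi_0K=0 .
\end{gathered}
\end{equation}
\end{definition}

Thus $V$ is the whole generalized kernel of $L$, and $L$ is invertible
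on a complement to it.

If $I=\int h\,dx$ is a first integral of (\ref{sys}) and $\gamma$ is
the value of $\delta I/\delta\varphi$ on $\Phi$, then
\begin{equation}\label{gamma}
L^*\gamma=0,\qquad \iota_0^*\gamma=(0,\pd_a\av{h}).
\end{equation}
The first relation is the adjoint linearized equation satisfied by the
gradient of an integral. The second follows by integration by parts at
fixed $k$.

\begin{lemma}\label{crit}
Let $L$ be elliptic (the sense of Douglis and Nirenberg is allowed).
The family is regular if $\iota_0$ is injective and $\ker L^3=V$. This
is so under the following two conditions:

(i) every $v\in\cE$ with $Lv\in\R\Phi_\theta$ belongs to $V$;

(ii) there are first integrals $\int h^i dx$, $i=1,\dots,N$, with
$\det\bigl(\pd\av{h^i}/\pd a_j\bigr)\ne0$.
\end{lemma}

\begin{proof}
If $\ker L^3=V$, then $\ker L^j=V$ for all $j\ge2$. An elliptic
differential operator on the circle has index zero. Hence
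$\cE=V\oplus L^2\cE$, and $L$ is invertible on the second summand.
This summand is the annihilator of $\ker (L^*)^2$, which depends
smoothly on $U$ as a kernel of constant dimension of an elliptic
system. Define $\iota_0\pi_0$ as the projector onto $V$ along
$L^2\cE$, and put $K=(L+\iota_0\pi_0)^{-1}(1-\iota_0\pi_0)$.

Assume (i) and (ii). By (\ref{gamma}), if $\iota_0(\sigma,b)$ is
orthogonal to all the $\gamma^i$, then $b=0$. Hence $\iota_0$ is
injective. For the same reason $Lv\in V$ implies
$Lv\in\R\Phi_\theta$, and so $v\in V$. This gives $\ker L^3=V$.
\end{proof}

\begin{example}\label{exkdv}
Take the generalized KdV equation
\begin{equation}\label{gkdv}
\varphi_t+f(\varphi)_x+\varphi_{xxx}=0 .
\end{equation}
Its profiles satisfy $u''+f(u)-cu=\mu$. The solutions close to a
nonconstant periodic one are periodic and depend on three parameters
and a phase. The condition $Lv\in\R\Phi_\theta$ says that $v$ solves
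the variational equation with some $\delta c$, $\delta\mu$. Therefore
$$
v=\delta\theta_0\,\Phi_\theta+\delta a\cdot\Phi_a
+\delta k\,(\Phi_k+x\Phi_\theta),
$$
and periodicity forces $\delta k=0$. So (i) holds, and the family is
regular wherever $k,\av\varphi,\av{\varphi^2}$ are local coordinates
on it. These three quantities are the conserved densities of the usual
Whitham system.

For KdV, $f=\varphi^2/2$, they are coordinates at every cnoidal wave.
We recall the classical argument (cf.\ \cite{FFM}). The quasimomentum
$q$ of $-D^2-\varphi/6$ satisfies
$$
dq=\frac{(z-z_*)\,dz}{2\sqrt{(z-z_1)(z-z_2)(z-z_3)}},\qquad
z_1<z_2<z_*<z_3 .
$$
Its periods are integer multiples of $k$, and
$q=z^{1/2}+C_1\av\varphi z^{-1/2}+C_2\av{\varphi^2}z^{-3/2}
+O(z^{-5/2})$ with $C_1C_2\ne0$. Suppose that a variation of the $z_i$
fixes $k,\av\varphi,\av{\varphi^2}$. Then $\delta q$ is a meromorphic
function on the spectral curve with at most three poles and a zero of
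order at least five, so $\delta q=0$. Its polar part at $z_i$ is a
nonzero multiple of $\delta z_i$, so all the $\delta z_i$ vanish.
\end{example}

\begin{example}\label{exch}
Both (\ref{gkdv}) and the local flow
\begin{equation}\label{ch}
\varphi_t=(D-D^3)\,\varphi^{-1/2},\qquad \varphi>0,
\end{equation}
of the Camassa--Holm hierarchy have the usual even waves of small
amplitude $\Phi=a_1+a_2\cos\theta+O(a_2^2)$, $a_1=\av\Phi$. At $a_2=0$
the operator $L$ multiplies $e^{ij\theta}$ by a nonzero constant times
$j^3-j$. By semicontinuity $\dim\ker L^3\le3$ for small $a_2$. The
functions $\Phi_\theta,\Phi_{a_1},\Phi_{a_2}$ are independent for
small $a_2>0$, so these families are regular.
\end{example}

From now on the family is regular, and $U$ is a function of $X$. The
derivative $\pd_X^lU$ has degree $l$. A \emph{graded series} is a sum
$\sum_{l\ge0}\e^lv_l$, where $v_l$ is a homogeneous polynomial of
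degree $l$ in the derivatives of $U$, with coefficients smooth in
$(\theta,U)$. A \emph{graded operator} is a sum
$M=\sum_{l\ge0}\e^lM_l$, where $M_l$ is a finite sum of terms
$$
(\text{monomial of degree }l-s)\cdot(\text{fibre operator})\cdot\pd_X^s .
$$
Such operators are local in $X$. They are closed under composition,
and under taking adjoints for the pairing
$(\xi,v)=\int\av{\xi\cdot v}\,dX$.

A function $v(\theta,X)$ will represent the oscillating function
$v(S(X)/\e+\theta,X)$, where $S_X=k$. Accordingly $d/dx$ becomes
$$
D=k\pd_\theta+\e\pd_X .
$$
For a graded series $\Psi=\Phi+O(\e)$ and a local function $h$, the
Taylor expansion of $h(\Psi)=h(\Psi,D\Psi,\dots)$ is a graded series.

Let $w=(\sigma(X),b(X))$ describe the variation $\delta S=\e\sigma$,
$\delta a=b$. Then
$$
\delta U=Jw,\qquad J={\rm diag}(\e\pd_X,1,\dots,1).
$$
Denote by $\pd_w$ the derivative along this variation of $U$. The
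variation of an oscillating function is represented by
$\nabla_w=\sigma\pd_\theta+\pd_w$. Since $\pd_wk=\e\sigma_X$, we have
\begin{equation}\label{comm}
\begin{gathered}
[\nabla_w,D]=0,\qquad
[\nabla_w,\nabla_z]=\nabla_{\pd_wz-\pd_zw},\\
\nabla_w\,h(\Psi)=h'(\Psi)\,\nabla_w\Psi .
\end{gathered}
\end{equation}

\begin{definition}
A \emph{deformation} is a pair of graded series $\Psi=\Phi+O(\e)$ and
$W=(\Omega,Z)=(\omega,0)+O(\e)$, with $W$ independent of $\theta$,
such that
\begin{equation}\label{inv}
\nabla_W\Psi=F(\Psi).
\end{equation}
The corresponding \emph{deformed Whitham system} is
\begin{equation}\label{defW}
U_T=\e^{-1}JW,\qquad\text{that is,}\qquad
k_T=\Omega_X,\quad a_T=\e^{-1}Z .
\end{equation}
\end{definition}

Equation (\ref{inv}) says that $\Psi(S/\e+\theta)$ is a formal
solution of (\ref{sys}) when (\ref{defW}) holds and $S_T=\Omega$.
Deformations exist. Indeed, the terms of degree $l\ge1$ in (\ref{inv})
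read $\iota_0W_l-L\Psi_l=f_l$, where $f_l$ is determined by the
previous terms, and one can take $W_l=\pi_0f_l$, $\Psi_l=-Kf_l$.

Everything below is valid for any deformation, however it is
normalized. In particular it is valid for the one used in \cite{M09}.
The oscillating functions $\Psi(S/\e+\theta)$ form the formal manifold
$\cK$, with coordinates $S(X)$, $a(X)$.

\section{The invariant projection and the commuting flows.}

Introduce the graded operators
$$
\iota w=\nabla_w\Psi,\qquad \Lambda w=\pd_wW,\qquad
\cL=F'(\Psi)-\Omega\pd_\theta .
$$
They describe the tangent vectors to $\cK$, the linearized flow on
$\cK$, and the linearized flow in the ambient space. Their terms of
degree zero are $\iota_0$, $\Lambda_0$ and $L$. A dot will denote the
action of $\pd_W$ on coefficients. Since $JW=O(\e)$, the dot raises
the degree by at least one.

Apply $\nabla_w$ to (\ref{inv}), with $w$ independent of $U$. By
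(\ref{comm}) we obtain
\begin{equation}\label{iota}
\dot\iota=\cL\iota-\iota\Lambda .
\end{equation}

\begin{lemma}\label{proj}
There is a unique graded operator $\pi$ such that
\begin{equation}\label{pi}
\pi\iota=1,\qquad \dot\pi=\Lambda\pi-\pi\cL .
\end{equation}
Its term of degree zero is $\pi_0$.
\end{lemma}

\begin{proof}
Suppose that $\pi\iota=1$ and that
$\Delta=\dot\pi+\pi\cL-\Lambda\pi$ is $O(\e^l)$. For $l=1$ this holds
with $\pi=(\pi_0\iota)^{-1}\pi_0$. By (\ref{iota}),
$\Delta\iota=\dot\pi\iota+\pi\dot\iota=0$, and so $\Delta_l\iota_0=0$.
Put
$$
\mu=-\Delta_lK-\Lambda_0\Delta_lK^2 .
$$
Relations (\ref{nil}) and (\ref{reg}) give $\mu\iota_0=0$ and
$\mu L-\Lambda_0\mu=-\Delta_l$. The operator
$\pi+\e^l\mu(1-\iota\pi)$ is again a left inverse of $\iota$. It
equals $\pi+\e^l\mu+O(\e^{l+1})$, so its defect $\Delta$ is
$O(\e^{l+1})$. Induction proves the existence.

The lowest term $\mu$ of the difference of two solutions satisfies
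$\mu\iota_0=0$ and $\mu L=\Lambda_0\mu$. Hence
$\mu=\mu LK=\Lambda_0\mu K=\Lambda_0^2\mu K^2=0$.
\end{proof}

By (\ref{iota}) and (\ref{pi}), the projector $\Pi=\iota\pi$ satisfies
\begin{equation}\label{Pi}
\dot\Pi=\cL\Pi-\Pi\cL .
\end{equation}
The next lemma will show that invariant objects have no component
transversal to $\cK$.

\begin{lemma}\label{van}
(a) If a graded series $v$ satisfies $\pi v=0$ and $\dot v=\cL v$,
then $v=0$.

(b) If a graded operator $M$ satisfies $\pi M=0$ and
$\dot M=\cL M+M\Lambda^*$, then $M=0$.
\end{lemma}

\begin{proof}
In (a) the lowest term satisfies $\pi_0v_l=0$ and $Lv_l=0$, so
$v_l=KLv_l=0$. In (b) it satisfies $\pi_0M_l=0$ and
$LM_l=-M_l\Lambda_0^*$. Hence
$M_l=KLM_l=-KM_l\Lambda_0^*=K^2M_l(\Lambda_0^*)^2=0$.
\end{proof}

For a local flow $\varphi_\tau=Y(\varphi,\varphi_x,\dots)$ and a local
functional $H=\int h\,dx$ we define the averaged flow and the averaged
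functional by
\begin{equation}\label{bars}
\bar Y=\e^{-1}J\pi Y(\Psi),\qquad \bar H=\int\av{h(\Psi)}\,dX .
\end{equation}
By (\ref{inv}), $\bar F$ is the right-hand side of (\ref{defW}). From
$\pd_w\av{h(\Psi)}=\av{h'(\Psi)\,\iota w}$ we get
\begin{equation}\label{grad}
J^*\,\frac{\delta\bar H}{\delta U}
=\iota^*\,\frac{\delta H}{\delta\varphi}(\Psi).
\end{equation}

\begin{theorem}\label{flows}
Every local flow $Y$ commuting with (\ref{sys}) is tangent to $\cK$,
that is, $Y(\Psi)=\iota w$ with $w=\pi Y(\Psi)$. The flow $\bar Y$
commutes with (\ref{defW}). If two such flows commute with each other,
so do their averages.
\end{theorem}

\begin{proof}
We have $\nabla_WY(\Psi)=(Y'F)(\Psi)=(F'Y)(\Psi)$, so $v=Y(\Psi)$
satisfies $\dot v=\cL v$. By (\ref{Pi}) the same equation holds for
$(1-\Pi)v$, which vanishes by Lemma \ref{van}(a). For two such flows
(\ref{comm}) gives
$$
\iota(\pd_{w_1}w_2-\pd_{w_2}w_1)=[\nabla_{w_1},\nabla_{w_2}]\Psi
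=(Y_2'Y_1-Y_1'Y_2)(\Psi).
$$
It remains to apply $J\pi$.
\end{proof}

For the KdV hierarchy the tangency and the commutativity were obtained
in \cite[Theorem 4.1]{M09}.

\section{The averaging of the Hamiltonian structures.}

We consider weakly nonlocal operators \cite{MN}
\begin{equation}\label{P}
P=P^\loc+\sum_j e_j\,Y_j\,D^{-1}\,Y_j^{T} .
\end{equation}
Here $P^\loc$ is a skew-adjoint matrix differential operator with
local coefficients, the sum is finite, $e_j=\pm1$, the $Y_j$ are
linearly independent local flows, and $D^{-1}$ is the convolution with
$\frac12{\rm sgn}\,x$. For a local bracket the sum is empty.

Let $P'[v]$ be the derivative of $P$ along $\delta\varphi=v$. The
operator is Poisson if
\begin{equation}\label{Jac}
{\rm Jac}_P(\xi_1,\xi_2,\xi_3)
=\sum_{\rm cycl}\bigl(\xi_1,\,P'[P\xi_3]\,\xi_2\bigr)=0
\end{equation}
for all compactly supported $\xi_i$. We call $P$ \emph{invariant} if
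the $Y_j$ commute with (\ref{sys}) and
\begin{equation}\label{invP}
P'[F]=F'P+PF'^{\,*} .
\end{equation}
The invariant operators form a linear space. A Poisson operator is
invariant whenever (\ref{sys}) is generated by it from a local
Hamiltonian. This is classical for local $P$. For (\ref{P}) with
analytic coefficients, the commutativity of the $Y_j$ with every such
flow is proved in \cite[Section 1]{M02}.

We first define $P$ on the functions of $(\theta,X)$. Put
$$
G_0=(k\pd_\theta)^{-1}(1-\av{\,\cdot\,}),\qquad
G=\sum_{l\ge0}(-\e G_0\pd_X)^lG_0 ,
$$
where the inverse is taken on functions with zero mean. Then $G$ is a
skew-adjoint graded operator, and $DG=GD=1-\av{\,\cdot\,}$. For $v$
with compact support in $X$ we set
$$
D^{-1}v=Gv+\e^{-1}\pd_X^{-1}\av v ,
$$
where $\pd_X^{-1}$ is the convolution with $\frac12{\rm sgn}\,X$. This
is the only solution of $D\nu=v$ which takes opposite constant values
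near $X=\pm\infty$. Hence $D^{-1}D=1$ on compactly supported functions
and, by (\ref{comm}), $D^{-1}$ commutes with every $\nabla_w$. It is
also skew-adjoint.

We substitute $\Psi$, $D$ and $D^{-1}$ into (\ref{P}) and into
$P'[v]$, and keep the same notation. Finitely many negative powers of
$\e$ are now allowed. The operator $P$ is skew-adjoint, and
\begin{equation}\label{nablaP}
[\nabla_w,P]=P'[\iota w].
\end{equation}

\begin{lemma}\label{transfer}
For an invariant Poisson operator, identity (\ref{Jac}) remains true
after this substitution for all $\xi_i(\theta,X)$ with compact
support. Moreover,
\begin{equation}\label{Pdot}
\dot P=\cL P+P\cL^* .
\end{equation}
\end{lemma}

\begin{proof}
Write $F'\circ Y_j=(F'Y_j)+C_j\circ D$ with differential operators
$C_j$. Using $F'Y_j=Y_j'F$ and $DD^{-1}=D^{-1}D=1$, the difference of
the two sides of (\ref{invP}) reduces to a differential operator with
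local coefficients. This reduction is the same before and after the
substitution, and the coefficients are zero. So (\ref{invP}) remains
true. By (\ref{inv}) and (\ref{nablaP}) it reads
$\dot P+[\Omega\pd_\theta,P]=F'P+PF'^{\,*}$, which is (\ref{Pdot}).

For (\ref{Jac}) we use the standard reduction to a normal form (see
\cite{CLV}). Put $\nu_{ij}=D^{-1}(Y_j\cdot\xi_i)$. In both settings
$(\xi_1,P'[v]\xi_2)$ is the integral of
$$
\xi_1\cdot (P^\loc)'[v]\,\xi_2+\sum_je_j
\bigl((\xi_1\cdot Y_j'v)\,\nu_{2j}-(\xi_2\cdot Y_j'v)\,\nu_{1j}\bigr).
$$
Call an expression admissible if it is a sum of monomials with local
coefficients of the following kind. For each $i=1,2,3$ the monomial
has exactly one factor, which is either a component of some
$D^s\xi_i$ or a primitive $\nu_{ij}$, and at most two of the factors
are primitives. By the rule $D\nu_{ij}=Y_j\cdot\xi_i$, the integrand
of (\ref{Jac}) is admissible.

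Subtracting $D$ of an admissible expression, we can arrange that in
every monomial the first factor which is not a primitive carries no
derivatives. Indeed, each integration by parts lowers either the order
of this factor or the number of primitives. We claim that all the
coefficients of the remainder vanish.

Work on the $x$-line, and take the $\xi_i$ supported in three disjoint
intervals. Only the monomials with two primitives contribute, and in
them $\nu_{ij}=\pm\frac12\int Y_j\cdot\xi_i\,dx$. Let $T_i$ be the
contribution of the monomials which contain $\xi_i$ itself, computed
with the plus signs. Then (\ref{Jac}) gives $T_1+T_2+T_3=2T_i$, where
the $i$-th interval is the middle one. The three pieces of
$(\varphi,\xi_i)$ can be translated and joined in any order, so all
the $T_i$ vanish. The vectors $(\int Y_j\cdot\xi_i\,dx)_j$ span the
whole space, since the $Y_j$ are independent. Hence the coefficients
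of the monomials with two primitives are zero.

Next separate the support of one $\xi_i$ from the other two supports.
Only the monomials with the single primitive $\nu_{ij}$ now
contribute, and their coefficients vanish for the same reason. What
remains is $\int\xi_1\cdot C(\xi_2,\xi_3)\,dx=0$ with a
bidifferential operator $C$, so $C=0$.

Thus the integrand of (\ref{Jac}) equals $D$ of an admissible
expression. This is an algebraic identity, and it survives the
substitution. An admissible expression has compact support in $X$, so
the integral over $(\theta,X)$ vanishes.
\end{proof}

By Theorem \ref{flows}, $Y_j(\Psi)=\iota w_j$ with graded series
$w_j=(\sigma_j,b_j)$. This makes the nonlocal part of $P$ tangent to
$\cK$.

\begin{lemma}\label{tail}
There is a graded operator $R$ such that
\begin{equation}\label{split}
P=R+\iota\circ\sum_je_j\,w_j\,(\e\pd_X)^{-1}w_j^T\circ\iota^* .
\end{equation}
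More generally, let $\xi$ be arbitrary and let $D\nu_j=Y_j\cdot\xi$.
Then
\begin{equation}\label{split2}
P^\loc\xi+\sum_je_jY_j\nu_j=R\xi+\iota\sum_je_jw_j\rho_j,\qquad
\e\pd_X\rho_j=w_j\cdot\iota^*\xi ,
\end{equation}
where the $\rho_j(X)$ are expressed locally through $\xi$ and $\nu_j$.
\end{lemma}

\begin{proof}
On scalar functions of $X$, the operator of multiplication by $Y_j$
and the operator $\iota\circ w_j$ agree on constants. Hence
$Y_j=\iota\circ w_j+E_j\circ\e\pd_X$ with a graded operator $E_j$. The
adjoint relation is
$\av{Y_j\cdot\xi}=w_j\cdot\iota^*\xi-\e\pd_XE_j^*\xi$.

Put $\rho_j=\av{\nu_j}+E_j^*\xi$. Then
$\e\pd_X\rho_j=w_j\cdot\iota^*\xi$ and
$\nu_j=G(Y_j\cdot\xi)-E_j^*\xi+\rho_j$. This gives (\ref{split2}) with
$$
R=P^\loc+\sum_je_j\bigl(Y_jGY_j^T-Y_jE_j^*+E_jw_j^T\iota^*\bigr).
$$
If $\xi$ has compact support and $\nu_j=D^{-1}(Y_j\cdot\xi)$, then
$\rho_j$ takes opposite values at $\pm\infty$. This gives
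(\ref{split}).
\end{proof}

Let us recall the Dirac procedure. It requires, for every covector
$\alpha$ on $\cK$, an extension $\xi$ such that $\iota^*\xi=\alpha$
and $P\xi$ is tangent to $\cK$. The restricted bracket of
$\alpha_1,\alpha_2$ is then $(\xi_1,P\xi_2)$. It does not depend on
the choice of such extensions, because two of them differ by a
covector vanishing on the tangent vectors.

We now define
\begin{equation}\label{Q}
Q=\pi P\pi^*,\qquad \bar P=\e^{-1}JQJ^* .
\end{equation}
The operator $\bar P$ is $Q$ written in the variables $U=(k,a)$ and
normalized for the slow time $T$.

\begin{theorem}\label{main}
Consider any deformation of a regular family of one-phase solutions of
(\ref{sys}), and let $P$ be an invariant Poisson operator (\ref{P}).

1) The Dirac restriction of $P$ to $\cK$ exists and equals $Q$. More
precisely,
\begin{equation}\label{key}
P\pi^*=\iota Q .
\end{equation}

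2) The operator $\bar P$ is Poisson, and
\begin{equation}\label{Pbar}
\bar P=\bar P^\loc+\sum_je_j\,\bar Y_j\,\pd_X^{-1}\,\bar Y_j^T ,
\end{equation}
where $\e\bar P^\loc$ is a graded operator. In particular, $\bar P$ is
local if $P$ is local.

3) The map $P\mapsto\bar P$ is linear. Compatible invariant Poisson
operators have compatible averages.

4) If a local functional $H$ generates a local flow
$Y=P\,\delta H/\delta\varphi$, then
$\bar Y=\bar P\,\delta\bar H/\delta U$, with a suitable local choice of
the primitives in (\ref{Pbar}). Hence the Hamiltonian representations
of (\ref{sys}), the annihilators and the Lenard--Magri relations pass
to the deformed Whitham system.
\end{theorem}

\begin{proof}
1) Put $M=(1-\Pi)P\pi^*=P\pi^*-\iota Q$. Since $(1-\Pi)\iota=0$,
formula (\ref{split}) gives $M=(1-\Pi)R\pi^*$. So $M$ is a graded
operator, and $\pi M=0$. The adjoint of (\ref{pi}) is
$\dot\pi^*=\pi^*\Lambda^*-\cL^*\pi^*$. Together with (\ref{Pi}) and
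(\ref{Pdot}) it gives
$$
\dot M=\cL M+M\Lambda^* .
$$
By Lemma \ref{van}(b), $M=0$. Since $\iota^*\pi^*=1$, the covectors
$\pi^*\alpha$ are the extensions required by the Dirac procedure.

2) Take $\alpha_1,\alpha_2,\alpha_3$ with compact support and
independent of $U$, and put $\xi_i=\pi^*\alpha_i$. For functions
$w(X)$, $z(X)$, also regarded as independent of $U$, define
$$
B_i(w,z)=(\xi_i,\nabla_w\nabla_z\Psi).
$$
This form is symmetric by (\ref{comm}). Since $\sigma\pd_\theta$ is
skew-adjoint, we have $\pd_w(\xi,v)=(\nabla_w\xi,v)+(\xi,\nabla_wv)$.
Applying this rule to $(\xi_i,\iota z)=(\alpha_i,z)$, we get
$$
(\nabla_w\xi_i,\iota z)=-B_i(w,z).
$$
Apply the same rule to $(\alpha_1,Q\alpha_2)=(\xi_1,P\xi_2)$. By
(\ref{nablaP}) and (\ref{key}),
\begin{align*}
\pd_w(\alpha_1,Q\alpha_2)
&=(\xi_1,P'[\iota w]\xi_2)+(\nabla_w\xi_1,\iota Q\alpha_2)
-(\nabla_w\xi_2,\iota Q\alpha_1)\\
&=(\xi_1,P'[\iota w]\xi_2)-B_1(w,Q\alpha_2)+B_2(w,Q\alpha_1).
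\end{align*}
Now put $w=Q\alpha_3$, so that $\iota w=P\xi_3$, and sum cyclically.
The terms with the $B_i$ cancel in pairs. Hence
$$
{\rm Jac}_Q(\alpha_1,\alpha_2,\alpha_3)={\rm Jac}_P(\xi_1,\xi_2,\xi_3)=0
$$
by Lemma \ref{transfer}. The operator $J$ does not depend on $U$, so
the choice $\alpha_i=J^*\beta_i$ gives the Jacobi identity for
$\bar P$. The skew-symmetry is clear from (\ref{Q}).

By (\ref{split}),
\begin{equation}\label{Qform}
Q=Q^\loc+\sum_je_j\,w_j(\e\pd_X)^{-1}w_j^T,\qquad Q^\loc=\pi R\pi^* .
\end{equation}
We have $J\circ w_j=\e(\bar Y_j+s_j\pd_X)$, where $s_j=(\sigma_j,0)$.
This gives (\ref{Pbar}) with
\begin{equation}\label{Ploc}
\bar P^\loc=\e^{-1}JQ^\loc J^*+\sum_je_j
\bigl(s_j\bar Y_j^T-\bar Y_js_j^T-s_j\pd_X\circ s_j^T\bigr).
\end{equation}

3) The operator $\pi$ does not depend on $P$, so (\ref{Q}) is linear
in $P$. If $P_1$ and $P_2$ are compatible, we apply 2) to
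$P_2-\lambda P_1$.

4) The adjoint of (\ref{key}) is $\pi P=Q\iota^*$. By (\ref{split})
and (\ref{Qform}) this means that $\pi R=Q^\loc\iota^*$. The last
identity is local in $X$, so it applies to
$\xi=(\delta H/\delta\varphi)(\Psi)$. The flow $Y$ is given by the
left-hand side of (\ref{split2}) with local $\nu_j$. Therefore
\begin{equation}\label{piY}
\pi Y(\Psi)=Q^\loc\iota^*\xi+\sum_je_jw_j\rho_j
\end{equation}
with local $\rho_j$. It remains to apply $\e^{-1}J$ and to use
(\ref{grad}).
\end{proof}

\begin{remark}
The Dirac formula is nonlinear in $P$ because it projects along the
$P$-orthogonal directions to the submanifold. By (\ref{key}), for all
the invariant brackets these directions lie in the same space
$\ker\pi$.
\end{remark}

No first integrals were used in Theorem \ref{main}, and in this
generality $\bar P$ may begin with negative powers of $\e$. The usual
involutivity assumption removes them.

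\begin{theorem}\label{leading}
Suppose in addition that there are $N$ integrals as in Lemma
\ref{crit}(ii) which generate local flows and are in involution with
respect to $P$. Then $\bar P^\loc$ has the form (\ref{DZform}), and
$\bar Y_j=V_j(U)U_X+O(\e)$. So $\bar P$ is a deformation of a bracket
of Dubrovin--Novikov or Ferapontov type.

Let $P$ be local and let $\int h_1dx$, $\int h_2dx$ be first integrals
in involution. Write $h_1'Ph_2'^{\,*}=\sum_lA_lD^l$, where $A_0=DB$
with a local function $B$. Then the leading term of $\bar P$ obeys the
Dubrovin--Novikov formula
\begin{equation}\label{DNformula}
\{\av{h_1}(X),\av{h_2}(Y)\}
=\av{A_1}\,\delta'(X-Y)+\av B_X\,\delta(X-Y)+O(\e).
\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma^i$ be the gradients of the $N$ integrals on $\Phi$, and
let $F^i$ be their flows. By (\ref{gamma}) the covectors
$\iota_0^*\gamma^i$ span $0\times\R^N$. Also
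$\pi_0^*\iota_0^*\gamma^i=(1-K^*L^*)\gamma^i=\gamma^i$.

The locality of $F^i$ means that the product of each $Y_j$ with the
gradient of the $i$-th integral is a total derivative. So
$\av{Y_j(\Phi)\cdot\gamma^i}=0$, which gives $b_j=O(\e)$ and the
statement on $\bar Y_j$. Now pair the term of degree zero in
(\ref{piY}), written for $F^l$, with $\iota_0^*\gamma^i$. We get
$$
\iota_0^*\gamma^i\cdot Q^\loc_0\iota_0^*\gamma^l
=\av{\gamma^i\cdot F^l(\Phi)}=0
$$
by involutivity. Thus $JQ^\loc J^*=O(\e)$, and (\ref{Ploc}) has the
form (\ref{DZform}).

For the second part take test functions $q_s(X)$, $s=1,2$, and put
$\xi_s=h_s'^{\,*}(\Psi)q_s$. As in (\ref{grad}), $\iota^*\xi_s$ is the
differential of $\int q_s\av{h_s(\Psi)}dX$ on $\cK$. We have
$\xi_s=q_s\gamma_s+O(\e)$, so $\zeta_s=(1-\Pi^*)\xi_s=O(\e)$. By
(\ref{key}),
$$
(\iota^*\xi_1,Q\iota^*\xi_2)=(\xi_1,P\xi_2)-(\zeta_1,P\zeta_2)
=\sum_l\int q_1\av{A_l(\Psi)}(\e\pd_X)^lq_2\,dX+O(\e^2).
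$$
Since $\av{A_0(\Psi)}=\e\pd_X\av{B(\Psi)}$, this is (\ref{DNformula}).
\end{proof}

\begin{corollary}
(a) For equation (\ref{gkdv}) with any smooth $f$, the deformed
Whitham system is Hamiltonian with a local bracket (\ref{DZform})
wherever $k,\av\varphi,\av{\varphi^2}$ are coordinates.

(b) The two deformed brackets of \cite[Theorem 4.2]{M09} are
compatible. They belong to an infinite family of pairwise compatible
deformed brackets of Ferapontov type, obtained by averaging the higher
Poisson structures of KdV.
\end{corollary}

\begin{proof}
We use Example \ref{exkdv} and the integrals $\int\varphi\,dx$,
$\int\varphi^2dx$. Part (a) follows with $P=D$.

For KdV take $P_1=D$ and $P_2=D^3+\frac23\varphi D+\frac13\varphi_x$.
The shift of $\theta$ by $S/\e$ turns the extended brackets of
\cite{M09} into our operators $P_s$. The vectors $\iota Q_s\alpha$
have compact support, so they respect the normalization
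$S(+\infty)+S(-\infty)=0$ used there. By Theorem \ref{main} the Dirac
brackets of \cite{M09} are therefore $\e\bar P_1$ and $\e\bar P_2$,
and they are compatible. The operators $(P_2D^{-1})^lD$ are invariant
and pairwise compatible, and have the form (\ref{P}) with $Y_j$ in the
span of the KdV flows \cite{EOR,MN}. So Theorems \ref{main} and
\ref{leading} apply to all of them.
\end{proof}

\section{The central invariants of the averaged pencils.}

Let $P_1$, $P_2$ be compatible invariant local Poisson operators whose
averages have the form (\ref{DZform}), and put
$P_\lambda=P_2-\lambda P_1$. We call the averaged pencil
\emph{semisimple} if its metric $g_1$ is nondegenerate and the roots
$r^i$ of $\det(g_2-\lambda g_1)$ are real, distinct and have nonzero
differentials. The $r^i$ are then local coordinates, in which
$g_1={\rm diag}(f^i)$ and $g_2={\rm diag}(r^if^i)$ \cite{F01,DLZ1}.

For a graded operator $M$ define its symbol $M(p)$ by taking $U$
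constant and replacing $\e\pd_X$ by a formal variable $p$. The symbol
of a product is the product of the symbols, $M^*(p)$ is the fibre
adjoint of $M(-p)$, and $\dot M(p)=0$. In particular, $P_\lambda(p)$
is the operator $P_\lambda$ on the exact wave $\Phi$, with $D$ replaced
by $k\pd_\theta+p$. An element $\xi$ of its kernel represents a Bloch
solution $e^{px}\xi(kx)$ of the pencil.

The coefficients of $\bar P_s$ at constant $U$ are collected in the
matrices
$$
g_s(p)=p^{-1}J(p)\,Q_s(p)\,J(-p)=g_s+O(p),\qquad g_s(-p)=g_s(p)^T .
$$
In the semisimple case the roots of $\det(g_2(p)-\lambda g_1(p))$ are
therefore even series $\lambda^i(p)=r^i+\lambda^i_2p^2+\dots$. The
central invariants are
\begin{equation}\label{ci}
c_i=\frac{\lambda^i_2}{3f^i}.
\end{equation}
Second order perturbation theory for a simple root turns (\ref{ci})
into the formula of \cite[Section 2]{DLZ2}. The same roots are used in
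\cite{LPR} to follow the invariants under the Drinfeld--Sokolov
reduction.

\begin{theorem}\label{floquet}
Let the averaged pencil be semisimple. Fix $i$ and write $r$, $f$,
$\lambda(p)$ for $r^i$, $f^i$, $\lambda^i(p)$. There is a series
$\xi(p)\in\cE[[p]]$, smooth in $U$, such that
\begin{gather}
P_{\lambda(p)}(p)\,\xi(p)=0,\label{bloch}\\
\av{\xi(0)\cdot\Phi_a}=\pd_ar\ne0,\qquad
m(p):=\av{\xi(-p)\cdot P_1(p)\xi(p)}=fp+O(p^2).\label{norm}
\end{gather}
Thus $r$ is a periodic eigenvalue of the initial pencil on the wave,
and $\lambda(p)$ is a formal Floquet branch through it.
\end{theorem}

\begin{proof}
Since the root is simple, there is a series $y(p)=dr+O(p)$, smooth in
$U$, with $(g_2(p)-\lambda(p)g_1(p))\,y(p)=0$. Put
$$
\alpha(p)=J(-p)y(p),\qquad \xi(p)=\pi^*(p)\alpha(p).
$$
The matrix $J(p)$ is injective on formal series, so
$Q_{\lambda(p)}(p)\alpha(p)=0$. Then (\ref{key}) gives (\ref{bloch}).
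Further, $\iota^*(p)\xi(p)=\alpha(p)$, and the $a$-components of this
relation at $p=0$ give $\av{\xi(0)\cdot\Phi_a}=\pd_ar$. By (\ref{key})
again,
$$
m(p)=\alpha(-p)\cdot Q_1(p)\alpha(p)=p\;y(-p)\cdot g_1(p)y(p)
=fp+O(p^2).
$$
If $\pd_ar=0$, then $\alpha(p)=O(p)$ and $m(p)=O(p^2)$, which
contradicts $f\ne0$.
\end{proof}

\begin{definition}
The pencil is of \emph{Hill type} on an open set of values of
$\lambda$ if there are smooth functions $v(\lambda,\varphi)$ and
$A(\lambda)$ with two properties. First,
\begin{equation}\label{hill}
v_\varphi^T\circ P_\lambda\circ v_\varphi=A(\lambda)D^3+2vD+v_x .
\end{equation}
Second, on any periodic or constant $\varphi$, every formal solution
of an equation (\ref{bloch}) with $\lambda(0)$ in this set has the
form $\xi=v_\varphi(\lambda(p),\varphi)\,\eta$ with a scalar series
$\eta$.
\end{definition}

Every scalar pencil $P_\lambda=C_3D^3+2(C_0+C_1\varphi)D+C_1\varphi_x$,
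with the $C_j$ affine in $\lambda$, is of Hill type where $C_1\ne0$.
Here $v=(C_0+C_1\varphi)/C_1^2$ and $A=C_3/C_1^2$. This covers the KdV,
Harry Dym and Camassa--Holm pencils. A two-component example is the
Kaup--Boussinesq pencil
$$
P_\lambda=\begin{pmatrix}2D&D\circ(u-\lambda)\\
(u-\lambda)D&D^3+2\varrho D+\varrho_x\end{pmatrix},\qquad
v=\varrho-\frac{(u-\lambda)^2}{4},\qquad A=1 .
$$
The second property follows here from the first row.

\begin{theorem}\label{central}
Let the averaged pencil be semisimple, and let $P_\lambda$ be of Hill
type near the values $r^i$. Then
\begin{equation}\label{cA}
c_i=\frac{A(r^i)}{12},\qquad i=1,\dots,N+1 .
\end{equation}
If the initial pencil is itself a semisimple pencil of the form
(\ref{DZform}), its central invariants are given by the same function
$A(\lambda)/12$ wherever it is of Hill type.
\end{theorem}

\begin{proof}
Write $\xi(\pm p)=v_\varphi\eta_\pm$, where $\eta_\pm=\eta(\pm p)$. A
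prime will denote $k\pd_\theta\pm p$ on $\eta_\pm$, and $k\pd_\theta$
on the coefficients. Since $\lambda(p)$ is even, both series solve
$A\eta'''+2v\eta'+v'\eta=0$ with the same $A$ and $v$. This equation
has the bilinear first integral
$$
\Gamma(\eta,\zeta)=A(\eta\zeta''-\eta'\zeta'+\eta''\zeta)+2v\eta\zeta .
$$
So $\Gamma=\Gamma(\eta_+,\eta_-)$ does not depend on $\theta$, and
$(k\pd_\theta\pm2p)\Gamma(\eta_\pm,\eta_\pm)=0$. The Fourier expansion
of the last relation shows that $\Gamma(\eta_\pm,\eta_\pm)=0$.

Put $\chi=\eta_-\eta_+'-\eta_+\eta_-'$. A direct expansion gives
\begin{equation}\label{wr}
A\chi^2=2\eta_+\eta_-\Gamma-\eta_+^2\Gamma(\eta_-,\eta_-)
-\eta_-^2\Gamma(\eta_+,\eta_+)=2\eta_+\eta_-\Gamma .
\end{equation}

Choose a parameter $a=a_j$ with $r_a\ne0$, and put
$v_a=v_\varphi\cdot\Phi_a$. Differentiate (\ref{bloch}) in $p$ and in
$a$, and pair the results with $\xi(-p)$. The terms containing
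derivatives of $\xi$ disappear, by skew-symmetry and (\ref{bloch}).
For the same reason, the derivatives of $P_\lambda(p)$ at fixed
$\lambda$ can be computed from the right-hand side of (\ref{hill}).
After integration by parts we obtain
\begin{align}
\pd_p\lambda\cdot m(p)&=\av{\eta_-(3A\eta_+''+2v\eta_+)}=\Gamma,
\label{dp}\\
\pd_a\lambda\cdot m(p)&=\av{\eta_-(2v_a\eta_+'+v_a'\eta_+)}
=\av{v_a\chi}.\label{da}
\end{align}
The series $\chi$ is odd, $\chi=p\chi_1+\dots$. Put $\eta_0=\eta(0)$.
The lowest terms of (\ref{norm}), (\ref{wr}), (\ref{dp}) and
(\ref{da}) give
\begin{equation}\label{low}
A(r)\chi_1^2=4\lambda_2f\eta_0^2,\qquad
fr_a=\av{v_a\chi_1},\qquad r_a=\av{v_a\eta_0}.
\end{equation}
In particular $\eta_0\not\equiv0$. If $A(r)=0$, then $\lambda_2=0$ and
(\ref{cA}) holds.

Let $A(r)\ne0$, and choose $\kappa$ with $\kappa^2=4\lambda_2f/A(r)$.
By the second relation in (\ref{low}), $\chi_1\not\equiv0$, so
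$\kappa\ne0$. The product of $\chi_1-\kappa\eta_0$ and
$\chi_1+\kappa\eta_0$ vanishes. Hence at every point one of these two
functions has zero Taylor series. They cannot both have it, because
$\eta_0$ is a nonzero solution of a nonsingular linear equation. The
circle is thus a disjoint union of two closed sets, and one of them is
empty. After a change of the sign of $\kappa$, if necessary,
$\chi_1=\kappa\eta_0$.

Now (\ref{low}) gives $f=\kappa$, so $A(r)f=4\lambda_2$. By (\ref{ci})
this is (\ref{cA}).

For the initial pencil take a constant state $\Phi=a\in\R^n$ and
$\xi(p)=y(p)$, where $y$ is the null vector of its own symbol. Then
(\ref{bloch}) and (\ref{norm}) hold by definition, and the computation
is unchanged.
\end{proof}

Let us check all the hypotheses in a case with nonconstant invariants.
In the leading order, the bi-Hamiltonian structure of the
Camassa--Holm modulation equations was found by S. Abenda and T. Grava
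\cite{AG}.

\begin{proposition}
For the waves of small amplitude of equation (\ref{ch}), the deformed
Whitham system is bi-Hamiltonian with respect to the averages of the
Camassa--Holm operators
$$
P_1=D-D^3,\qquad P_2=2\varphi D+\varphi_x .
$$
The averaged pencil is semisimple, and $c_i=r^i/12$, $i=1,2,3$.
\end{proposition}

\begin{proof}
The Hamiltonians of (\ref{ch}) for $P_1$ and $P_2$ are
$$
2\int\varphi^{1/2}dx\qquad\text{and}\qquad
-\frac12\int\Bigl(\varphi^{-1/2}
+\frac14\varphi^{-5/2}\varphi_x^2\Bigr)dx .
$$
The functionals $\int\varphi\,dx$ and $\int\varphi^{1/2}dx$ are
annihilators of $P_1$ and $P_2$ respectively. So they are first
integrals, in involution for both brackets. Their mean densities are
$a_1$ and $a_1^{1/2}-\frac1{16}a_1^{-3/2}a_2^2+O(a_2^3)$, which are
independent for small $a_2>0$. By Example \ref{exch}, Theorems
\ref{main} and \ref{leading} apply. The pencil is of Hill type with
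$A=\lambda$, so only the semisimplicity remains to be proved.

The definition of $g_2(p)$ gives $g_2(dk,dk)=0$. It also shows that
$g_2(dk,d\av h)$ is the $\sigma$-component of
$Q_2(0)\iota_0^*\gamma=\pi_0P_2(0)\gamma$. This equals $k$ for
$h=\varphi$ and $0$ for $h=\varphi^{1/2}$. By (\ref{DNformula}), the
square of $d\av{\varphi^{1/2}}$ is $1/2$. Hence $\det g_2\ne0$.

The kernel of $P_\lambda$ is spanned by the products of solutions of
the Hill equation
$$
-\psi_{xx}+\frac14\psi=\frac1{2\lambda}\Phi\psi .
$$
For small $a_2>0$ its first gap is open, because $\Phi$ contains
$\cos\theta$ in the first order. So the first three band edges are
simple and positive. Near each of them, $\lambda=r$, the Floquet
exponent is a local parameter. The square of the Bloch function gives
an analytic solution $\lambda(p),\xi(p)$ of (\ref{bloch}) with
$\lambda(0)=r$, where $\xi(0)$ is nonzero and even in $\theta$.

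For small $p\ne0$ the kernel of $P_{\lambda(p)}(p)$ is
one-dimensional. By (\ref{Pdot}) it is preserved by $\cL^*(p)$, so
$\cL^*(p)\xi=\tau(p)\xi$. Here $\tau(0)=0$, since $L^*$ reverses the
parity. By (\ref{Pi}), the series $\zeta=(1-\Pi^*(p))\xi$ satisfies
the same equation, and $\iota^*(p)\zeta=0$. Its lowest coefficient
therefore equals $\zeta_l=K^*L^*\zeta_l=0$.

Thus $\xi=\pi^*(p)\alpha$ with $\alpha\ne0$, and
$Q_{\lambda(p)}(p)\alpha=0$. It follows that the three edges are roots
of the nonzero polynomial $\det(g_2-\lambda g_1)$. This polynomial
then has degree three, so $\det g_1\ne0$. Finally, the scaling
$\Phi\mapsto\mu\Phi$ maps waves to waves and multiplies each edge by
$\mu$, so $dr^i\ne0$.
\end{proof}

\begin{remark}
For KdV in the normalization of \cite{M09} we have $A=9$, and
(\ref{cA}) gives $c_i=3/4$. By the classification theorem of
\cite{DLZ1}, formula (\ref{cA}) and the leading terms determine the
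deformed pencil up to a Miura-type transformation. If $A\not\equiv0$
near the $r^i$, no such transformation removes its dispersive terms.
\end{remark}

\section{Some remarks on the symplectic forms and on the multi-phase
case.}

The averaging of the symplectic form of the Magri bracket is also
raised as a question in \cite{M09}. Relation (\ref{key}) describes the
restricted form without inverting $P$. The form of a symplectic leaf
is defined by $\varpi(P\xi,v)=(\xi,v)$, and so
$$
\varpi(\iota Q\alpha,\iota Q\beta)=(\pi^*\alpha,\iota Q\beta)
=(\alpha,Q\beta).
$$
Hence it restricts to the symplectic form of the operator $Q$.

The one-dimensionality of $\theta$ entered the general arguments of
Sections 2--4 in two places only. These are the criterion of Lemma
\ref{crit} and the existence of $G_0$. For $m$ phases, $\theta$ lies on
an $m$-dimensional torus and $k,\omega,\sigma\in\R^m$. Resonances then
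usually prevent (\ref{reg}) from holding on an open set (see
\cite{M12}). One can replace the smooth functions of $U$ by formal
Taylor series at a point $U_0$ with Diophantine $k$, and evaluate them
on $U(X)=U_0+\mu\,\tilde U(X)$ with a second formal parameter $\mu$.
If (\ref{reg}) holds in this class, the proofs of Theorems
\ref{flows}, \ref{main} and \ref{leading} apply without change. For
$m>1$ this is a nonresonance assumption, and we have not verified it
here for any particular system.

\end{document}
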